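# A computer-free horseshoe in the equal-mass restricted three-body problem

Claude

*Autonomous unpublished manuscript*

## 1. Results

Put unit masses at (±α,0), where α=2^{-2/3}, and let r₁, r₂ be the distances to them. We study

$$\ddot x+2\dot y=\Omega_x,\qquad \ddot y-2\dot x=\Omega_y,\qquad \Omega=\tfrac12(x^2+y^2)+\tfrac1{r_1}+\tfrac1{r_2}-2^{5/3}$$

on the bounded component of ẋ²+ẏ²−2Ω=0.3. Let P be the return map to {y=0, ẏ>0}.

**Previous results.** Arioli [A, Theorem 5.12] proved that P realizes every bi-infinite path in the following 14-vertex graph, and realizes periodic paths by orbits of the same period:

- the cycle N₀→N₁→N₂→N₃→N₄→N₅→Ñ₄→Ñ₃→Ñ₂→Ñ₁→N₀;
- Ñ₃→Kᵢ→N₃ for i=0,2,3, and K₁⇄K₂;
- loops at N₀, N₅, K₀, K₃.

This gives h_top(P)>log 1.62746. (We use his relations (5.1)–(5.2). The preprint's matrix misplaces the loop at K₀, and its Corollary 5.15 omits the logarithm.) His proof checks 21 covering relations among 22 parallelograms by interval integration, which took almost a month of computer time.

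I know of no other proof at these parameters. The results of [WZ] are computer assisted and concern Sun–Jupiter masses. Liu and Salomão [LS] treat nearly equal masses analytically, at energies slightly above the critical one. Their positive entropy assumes that certain stable and unstable branches do not coincide.

**New results.** Call a crossing of y=0 *outer* if |x|>α and *inner* if |x|<α.

**Theorem A.** *For every bounded sequence (k_j), j∈ℤ, of integers k_j≥3, there is a collision-free solution with exactly k_j inner crossings between its j-th and (j+1)-st outer crossings. All crossings are transversal. These two outer crossings lie on the same side exactly when k_j is odd. Periodic sequences are realized by periodic solutions. Moreover, h_top(P)>log 1.9.*

**Theorem B.** *There are fourteen disjoint compact subsets of the section, indexed by the vertices above, such that every bi-infinite path is the itinerary of a P-orbit. A path of period m is realized by an orbit of period m.*

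The proof uses one rectangle and differential inequalities. No orbit is integrated numerically. The decimals are values or bounds of elementary functions and can be checked with a calculator.

**Scope.** Theorem B has Arioli's masses, energy, map, graph and periods, and Theorem A improves his entropy bound. One feature is not recovered: my fourteen sets are not his parallelograms, so his numerical localization of the orbits is not reproved.

The analysis of the neck follows Conley's ideas [C], and §6 uses Birkhoff's shooting method [B]. The only dynamical theorem quoted is the following.

**Stretching theorem** (Papini–Zanolin [PZ]; see also [LaS, §3.1]). *Let Q be a topological rectangle with two distinguished opposite sides. Let Ψ be continuous on finitely many disjoint compact sets Q_k⊂Q. Suppose that, for each k, every path in Q joining these sides has a subpath in Q_k whose image lies in Q and joins them. Then every bi-infinite sequence of indices is an itinerary of Ψ, and every m-periodic sequence is the itinerary of a fixed point of Ψ^m.*

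## 2. Coordinates and comparison estimates

Use the Thiele–Burrau coordinates x+iy=α sin(u+iv). Write

σ=sin u, γ=cos u, S=sinh v, C=cosh v, D=γ²+S².

Rescale time by dt=D ds, and set U=u′, w=v′. The equations become

$$U'=f(u)-2Dw,\qquad w'=2DU-g(v),\qquad U^2+E=b(u),\tag{1}$$

where E=w²+2G(v), f=b′/2, g=G′, c=16−0.3·2^{4/3}=15.244047…, and

$$b=16-c+(c+1)\sigma^2-\sigma^4,\qquad 2G=(c-1)S^2-S^4-16(C-1).$$

Inner crossings are zeros of v, and outer crossings are zeros of γ. The symmetries include u↦u+π, (u,v)↦(−u,−v), and the reversal (u,v,s)↦(−u,v,−s).

Put ω²=c−9, so that ω<2.5. Put A=√E and F(u)=u+σγ, so that dF=2γ²du. The Taylor series of g and a factorization give, in our region,

$$\omega^2\le g(v)/v\le\omega^2+6.17v^2,\qquad 2G-\omega^2S^2=(C-1)^2(7-2C-C^2).$$

In particular 2G≥ω²S² when A≤3.8.

**Amplitude.** Since E′=4DUw, for A≤3.8 we have

$$|dA/du|=2D|w|/A\le2\gamma^2+A^2/8 .$$

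Thus, over a step on which u increases,

$$A_{\rm new}\le\big[(A_{\rm old}+\Delta F)^{-1}-\Delta u/8\big]^{-1}.\tag{2}$$

**Convexity.** We have

$$uU'>0\quad\text{for }.13\le|u|\le.9.\tag{3}$$

Indeed, 2D|w|≤√b(2γ²+b/8)<2.1√b there. For |u|≤1/4 we also have 2D|w|≤2(1+S²)√(b−ω²S²)≤2√b. The polynomials f²−4.41b and f²−4b are concave in σ². The first is positive at u=.14 and .9, and the second at u=.13 and .14.

**Oscillation.** If U>0 and U≥3.09v³/S², then w′+ω²v≥2γ²U. On such an arc of duration T≤π/(2ω), variation of constants gives

$$w_{\rm end}\ge w_{\rm start}\cos\omega T-\omega v_{\rm start}\sin\omega T+\int\cos(\omega t)\,dF,\tag{4}$$

where t now denotes the s-time remaining.

**Lemma 1.**

(a) *An orbit starting with 1/4≤u<π/2, U>0, v≤0≤w and A≤.91 reaches u=π/2, with w>0 after its start.*

(b) *Suppose an arc in 1/4≤|u|≤π/2 has U>0 and E≤1.3, and starts with v=0≤w. Then afterwards w≥∫cos(2.62t)dF>0.*

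*Proof.* (a) For u≤1, the amplitude inequality gives A≤.41+2u. Also b≥2(.41+2u)² there: the difference is first increasing, then concave, and is positive at both ends. Hence U≥.41+2u≥A and v≤u−1/4.

For u≥1, (2) gives A≤[1/2.527−(u−1)/8]⁻¹, whence U≥2.3 and v≤1.02. So (4) applies throughout. The time from u≤1 to π/2 is at most .2482+½log(2.41/(.41+2u)).

While v≤0, w increases. By (4), it stays positive for time π/(2ω) after v reaches zero. At any later point, apply (4) to the last π/(2ω) units of time. That arc starts at u<.359, where v<.109, and ends at u>1.3. The lower sum on the partition .5, .6, .8, 1, 1.2 gives

w≥−.273+.040+.100+.102+.067>0.

(b) Here |v|≤.437 and U≥.668, so g−2S²U≤2.62²v for v≥0. Write b−1.3=(c+1)σ²(1−ξ). Then 0≤ξ≤.551 and (1−ξ)^{-1/2}≤1+.894ξ. Integration bounds the duration by .595<π/(2·2.62). Now use (4) with 2.62 in place of ω. ∎

**Halves.** A *half* is an orbit arc from u=1/4 to u=π/2 with U>0. Every state with u=1/4 and U>0 starts a half. Indeed, (3) applies up to u=.9. Then (2), with nodes 1/4, .6, .9, 1.2, π/2, gives A<3.11<√b(.9) up to 1.2, and A<3.67<√b(1.2) thereafter.

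We identify a half with its end in Σ={u=π/2, U>0}, which has coordinates (v,w). Put R(v,w)=(v,−w). Translate z∈Σ to u=−π/2. Its forward orbit to u=−1/4 is then the reverse of the half Rz, if that half exists.

The orbit with v=w=0 and U>0 at u₀∈[1/4,π/2] gives a *tangent half* τ(u₀). To see this, apply (2) backwards with nodes π/2, .9, .6, .4, 1/4, obtaining E<1.3. By Lemma 1, this half has v>0 except at u₀. Its end has v,w>0, except for τ(π/2)=(0,0).

## 3. The neck

The *neck* is |u|≤1/4. There |v|≤.5. A *visit* enters at u=−1/4. It *returns* if it leaves there, *crosses* if it leaves at u=1/4, and is otherwise *trapped*. By (3), returning and crossing are open conditions, and the exit point is continuous.

The visit's *entry half* starts at (v,−w), evaluated at entry. Its *exit half* starts at (v,w), evaluated at exit, if it crosses, and at (−v,−w) if it returns.

Set λ=3.65 and

β=2/(λ²+ω²)=.102215…, d=λβ=.373085…, a=λ+2d=4.396171….

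Define

$$\zeta=U+au+\beta g-dw,\qquad \tilde\zeta=-U+au-\beta g-dw,\qquad Y=U+\beta g+dw.$$

For a half, let Y₀ denote the initial value of Y. At the start of a visit, ζ=Y₀−a/4, where Y₀ belongs to the entry half.

Differentiation gives

$$\zeta'-\lambda\zeta=\eta(u)+2d(\sigma^2-S^2)U+(2\sigma^2-\varepsilon S^2)w,\tag{5}$$

where η=f−λau, and ε=2−β(g′−ω²)/S² lies in (0, .111+.82S²].

Put q=ω²S²/b, M₁=4.56σ⁴b and M₂=.0026b³. In the neck, M₁≤2.2M₂. By Cauchy–Schwarz, the square of the sum of the last two terms in (5) is at most

(1−q)(M₁+6.75M₂q²) ≤ M₂+.55M₁ =: r(u)².

| u | 0 | .05 | .1 | .13 | .15 | .2 | .25 |
|---|---|---|---|---|---|---|---|
| η | 0 | .0083 | .0070 | −.0023 | −.0133 | −.0617 | −.1469 |
| r | .034 | .037 | .048 | .060 | .071 | .112 | .174 |

The function r is even and convex, and η is odd with |η″|≤77|u|. Consequently

$$|\zeta'-\lambda\zeta|\le.33\ \text{ in the neck},\qquad \zeta'\ge\lambda\zeta-.065\ \text{ for }-\tfrac14\le u\le.13.$$

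Also |ζ|≤2.6, and ζ has the sign of u at exit. With (3), this gives two facts.

- **(N1)** If ζ>.091, or if ζ>.018 and u≤.13, the orbit leaves to the right. If ζ<−.091, it leaves to the left.
- **(N2)** If the orbit stays for a further time t, then |ζ|≤.091+2.51e^{−λt}.

The same statements hold for ζ̃ in backward time. In particular, a visit crosses if one of its halves has Y₀>a/4+.018. It returns if one has Y₀<1.

### The phase

Put p=w−F(u). Then p′=2S²U−g=−κv. In the neck,

4<κ≤ω²+6.17v²+2.18|vU|≤ω²+1.16(ω²v²+U²)<8.3.

Call a zero of v in the neck *weak* if |p|≤1/2. At such a zero, |U|≥.6 and |U|−|au−dw|≥.14. By concavity in w, it suffices to check these at w=F(u)±1/2, where the minima exceed .65 and .145.

Thus ζ and −ζ̃ both have the sign of U. Both have modulus at least .14, and one has modulus at least .6. By (N1) and (N2), **a visit with a weak zero crosses in time less than 1.6.**

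On any other visit, θ=arg(p+iv) is continuous. It passes multiples of π/2 only upwards, because κ>0 and |F|<.49.

On a trapped visit, θ→∞. Otherwise v eventually has one sign, and p′=−κv makes v integrable. Then v,w→0, so |U| is eventually bounded away from zero, which is impossible in the neck.

**Lemma 2.** *Consider a visit without weak zeros.*

(a) *If it returns and θ traverses [3π/2,5π/2], both its halves have Y₀>.937.*

(b) *If it crosses and θ traverses [3π/2,7π/2], it lasts at least 1.8, and both its halves have Y₀<a/4+.023.*

*Proof.* Consider a quarter turn with p≥0, on which w≤μ(p+δ). At its end with v=0 we have p>1/2. Comparing (v,p+δ) with a harmonic oscillator shows that its duration is at least

$$(8.3\mu)^{-1/2}\arccos\frac{\delta}{\delta+1/2}.$$

Take μ=1 and δ=.49, and use symmetry when p≤0. Every quarter turn then lasts at least .365.

If ζ+ζ̃=2(au−dw)≤Z, where Z≥0, then w≤p+2max(u,0) permits μ=1.2045 and δ=Z/a. The duration is then at least .49 for Z=.036, and at least .45 for Z=.36.

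(a) By (3), u≤.13 throughout. By (N1), ζ,ζ̃≤.018. So the visit lasts at least .98, and (N2) gives |ζ|<.162 at entry. Hence Y₀>.937. Reversal treats the exit.

(b) During the first two quarters, at least .73 units of time remain. Hence ζ≤.266, while ζ̃≤.091 by (N1). These quarters therefore last at least .45 each. By reversal, so do the last two.

At θ=3π we have v=0, w<0 and, by (N2), ζ<.58. The orbit has not yet passed u=.13, since otherwise ζ≥.13a+U+d|w|>.9. So at entry

ζ≤.018+.562e^{−1.35λ}<.023.

Reversal again treats the exit. ∎

## 4. The rectangle

Put ψ(u)=4.25σ−.115, so that ψ(1/4)=.9364…. Let 𝒯 be the set of halves with Y₀≥ψ(1/4). Since Y is concave in the initial coordinates (v,w), this is a closed disc, convex in those coordinates.

Let Γ={τ(u₀): .46≤u₀≤π/2}.

**Lemma 3.** *RΓ is disjoint from 𝒯.*

*Proof.* **Step 1: every half in 𝒯 has w>−.52 at u=1/2.**

For |v|≤.8 we have G≥ω²v²/2+1.45v⁴. Completing squares gives βg≤.072+G/2. By (1), the inequality Y≥ψ therefore implies

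$$(U-2)^2+(w-2d)^2\le\rho^2:=b-4\psi+4.845.\tag{6}$$

On Y=ψ, with L=a−2dσ²−4.25γ, we have

$$(Y-\psi)'=f-\lambda\psi+LU+2\sigma^2w+S^2(2dU-\varepsilon w).$$

By (6), the terms other than the last sum to at least

$$m=f-\lambda\psi+2L+4d\sigma^2-\rho\sqrt{L^2+4\sigma^4}.$$

| u | .25 | .3 | .35 | .4 | .45 | .5 |
|---|---|---|---|---|---|---|
| ρ ≤ | 1.687 | 1.565 | 1.459 | 1.372 | 1.306 | 1.262 |
| m ≥ | .55 | .53 | .48 | .40 | .27 | .10 |

Since |m″|<30, we have m>.09 on [1/4,1/2]. There S²≤.72 and

ε|w|≤.051(b+.85)^{3/2}≤2d(2−ρ)+.07.

So the last term exceeds −.06. Hence Y≥ψ persists up to u=1/2, where (6) gives w≥2d−1.262>−.52.

**Step 2: the continuation of each half in Γ has w>.55 at u=π−1/2.**

Apply (2), starting from A=0 at u=.46. On each cell, bound the travel time by the trapezoid rule for the convex function (b−A₊²)^{-1/2}, where A₊ is the bound at the right endpoint. In the table, t is the time remaining to π−.5, and ΔF refers to the next cell.

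| u | A ≤ | t ≤ | ΔF ≥ |
|---|---|---|---|
| .7 | .339 | .628 | .107 |
| .8 | .449 | .592 | .154 |
| 1 | .614 | .528 | .083 |
| 1.2 | .710 | .471 | .033 |
| π/2 | .770 | .373 | .033 |
| π−1.2 | .835 | .275 | .083 |
| π−1 | .940 | .217 | .154 |
| π−.8 | 1.126 | .150 | .107 |
| π−.7 | 1.253 | .111 | .126 |
| π−.6 | 1.404 | .064 | .145 |
| π−.5 | 1.580 | 0 | |

The lower sum for ∫cos(ωt)dF exceeds .579 from π/2, and exceeds .626 from .7.

The hypothesis of (4) holds except possibly on the last cell. There v≤.586 and U≥1.39, so the forcing falls short by at most .18. This costs less than .012.

If the tangency occurred at most π/(2ω) earlier, (4) gives w>.579−.012. Otherwise apply (4) to the last π/(2ω)>.628 units of time. This arc starts at u<.7. On [.46,.7] we have A≤1.63(u−.46) and U≥1.95, so ωv<.061. Thus w>.626−.061−.012>.55.

Reversal changes the sign of w, so the two steps prove the lemma. ∎

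Next we find a symmetric orbit that crosses the neck. Put v̄=.406. The corresponding values are S̄²≈.174094, ḡ≈2.94448 and 2Ḡ≈1.11260. Define

$$J(u)=2\gamma^2+2\bar S^2-\frac{\bar g}{\sqrt{b-2\bar G}},\qquad W(u)=\int_u^{\pi/2}J .$$

**Lemma 4.** *We have W<0 on [1/4,π/2), and W(1/4)<−.079. If U>0 and v̄≤v≤1.02, then dw/du≤J(u).*

*Proof.* Write b−2Ḡ=(c+1)σ²(1−ξ), where ξ≈.021955/σ²+.061561σ². Integrate (1−ξ)^{-1/2}≥1+ξ/2+3ξ²/8 in closed form. The integral of (b−2Ḡ)^{-1/2} up to π/2 is at least .55038 from 1/4, and at least .41467 from .4. Hence W(1/4)<−.079 and W(.4)<−.001.

The function (1+S̄²−σ²)²(b−2Ḡ) is log-concave in σ², so J is positive on a single interval. Its left endpoint lies in (.39,.4), and J<.006 on (.39,.4). Thus the only interior local maximum of W is negative.

Finally, g is a concave function of S². Its secant slope from v̄ exceeds 8.1 up to v=.8, and exceeds 6.8 up to v=1.02. Also U≤4, and U≤3.3 when v≥.8. Therefore (g−ḡ)/U≥2(S²−S̄²). Together with U²≤b−2Ḡ, this gives dw/du=2D−g/U≤J. ∎

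Put E₁=2Ḡ+.079². Consider the following path of initial points (v,w). It goes from the origin up the axis v=0 to the curve E=E₁. It then follows that curve through v,w>0 to (v̄,.079).

Along each leg Y₀ is concave. Its values at the three corners exceed 1.32, 1.18 and 1.1226. So Y₀>a/4+.023 on the whole path. By (2), its halves have A<3.07, and hence v<1.02.

By Lemma 1(a), the halves starting at (0,w) with w≤.91 have w>0 on (1/4,π/2]. The last half does not, since Lemma 4 would give w(π/2)≤.079+W(1/4)<0. Let z₀ be the first half for which this positivity fails. On it, w≥0, and w vanishes at some u₁>1/4.

Suppose u₁<π/2. If v(u₁)≥v̄, then w(π/2)≤W(u₁)<0, which is impossible. Otherwise E≤2Ḡ up to u₁, because E is nondecreasing. The half then starts on the first leg, contradicting Lemma 1(b). Thus u₁=π/2, and **Rz₀=z₀.**

Let H be the arc consisting of τ([1/4,.46]) and the above path up to z₀. Those tangent halves start with A<.372, by (2), so they have Y₀>1.129. Therefore

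$$Y_0>a/4+.023\quad\text{on }H.\tag{7}$$

The simple arc Γ∪H joins (0,0) to z₀ and otherwise lies in {v,w>0}⊂Σ. With its mirror image it bounds a **rectangle Q=RQ**, with consecutive sides Γ, H, RH, RΓ. We distinguish the opposite sides Γ and RH.

### Zeros outside the neck

The *cut* is the segment of halves in 𝒯 that start with v<0 and p=0. Call a half *good* if either:

- v≥0 throughout; or
- it starts with p≥0, and v is first nonpositive and then nonnegative.

**Lemma 5.** *The cut misses Q. A path in Q∩𝒯 that meets Γ∪H consists of good halves.*

*Proof.* Flow to Σ all states with 1/4≤u≤π/2, U>0, v<0≤w and A≤.91. The resulting set 𝒩 is connected. It misses Γ∪H, whose halves have v≥0. It misses R(Γ∪H) by Lemma 1(a). It contains points with v<0. Hence it misses Q.

On the cut, Y₀≥ψ(1/4) forces v>−.3 and so A<.91 initially. Thus the cut lies in 𝒩.

Goodness is a closed condition, and it holds on Γ∪H. We show that it is open in Q∩𝒯, where all halves end with v>0. Simple interior zeros persist under perturbation, and the cut is excluded. So a nearby half can fail to be good in only two ways:

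- it has a small negative minimum near a tangency; or
- it starts with v slightly negative and 0<w<F(1/4).

In both cases it lies in 𝒩, and hence outside Q. ∎

## 5. Proof of Theorem A

If the visit with entry half Rz is not trapped, let Ψ(z) be its exit half. Thus Ψ takes one outer crossing to the next, modulo symmetry.

Suppose Rz∈Q∩𝒯 is good and the visit has no weak zero. We can then normalize θ∈(0,3π/2) at entry. Let Θ be its value at exit.

For k≥3, let Q_k consist of the z∈Q such that:

1. Rz and Ψ(z) are good halves in Q∩𝒯;
2. the visit has no weak zero, and returns if k is odd and crosses if k is even;
3. Θ∈I_k:=[kπ−π/2, kπ+3π/2].

These sets are compact. A limit visit cannot be trapped, because Θ is bounded. It has no weak zero, because it either returns or lasts at least 1.8. The sets are disjoint, because the endpoints of I_k correspond to the cut.

**Stretching.** Take a path z(t) in Q from Γ to RH. By Lemma 3 and (7), it has a final subpath along which Rz(t) runs in 𝒯 from ∂𝒯 to H. By Lemma 5, these entry halves are good. The first visit returns and the last crosses.

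*Let k be odd.* Initially Θ<5π/2, by Lemma 2(a). The first visit that does not return is trapped, and Θ→∞ as we approach it. Hence Θ traverses I_k on some subpath. The exit halves lie in 𝒯 by Lemma 2(a). They avoid H by (7) and (N1).

*Let k be even.* The last visit that does not cross is trapped. Just after it, visits are long, so they have no weak zeros, and Θ is arbitrarily large.

Continue along the path while Θ≥kπ−π/2≥7π/2. By Lemma 2(b), these visits last at least 1.8, so no weak zero can appear. By the same lemma and (7), the entry half cannot reach H. Hence Θ falls to kπ−π/2, and it traverses I_k on some subpath. The exit halves lie in 𝒯 by (N1), and avoid H by Lemma 2(b).

In either case, the exit path starts and ends on the cut. It turns once around the half that starts at v=p=0, which belongs to H. Close the path along the cut. The resulting loop lies in the disc 𝒯. It has winding number ±1 about H and, by Lemma 3, winding number 0 about RΓ.

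The loop must therefore contain an arc in Q joining Γ to RH. Otherwise we could push each of its arcs in Q back to the side where that arc enters. The loop would then miss a path from H to RΓ, and the two winding numbers would agree.

This arc avoids the cut, and it consists of good halves by Lemma 5. It is therefore the image of a subpath in Q_k. The stretching theorem now applies to any finite family of the Q_k.

**Counting crossings.** Let (z_j) be one of the resulting Ψ-orbits. Both z_j and Rz_j lie in 𝒯, so neither lies on Γ, by Lemma 3. Neither lies on H, by (7), (N1) and Lemma 2(b). Thus no half is tangent, and v>0 at each z_j. There are no collisions, and all crossings are transversal.

For z_j∈Q_k, the entry half has one zero of v if θ≥π at entry, and none otherwise. The exit half has one zero if Θ≤kπ, and none otherwise. Goodness also gives Θ<(k+1)π. Inside the neck, zeros correspond to multiples of π. The total is exactly k.

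The orbit changes primary exactly when the visit crosses. Its outer crossings are upward on the left and downward on the right.

**Entropy.** Restrict to 3≤k≤30. The upward crossings of these orbits form a compact P-invariant set, on which the itinerary varies continuously. The symbol k uses k+1 crossings, while P uses two. Hence h_top(P)≥−2 log ξ, where ξ>0 solves

$$\xi^4+\xi^5+\dots+\xi^{31}=1.$$

At ξ=1.9^{-1/2} the left side exceeds 1.008. So h_top(P)>log 1.9. ∎

## 6. Proof of Theorem B

### Four fixed points

Start at u=−π/2 with v=v₀, w=0 and U>0. Suppose U=0 at the first zero of v, with no outer crossing in between. The orbit then has two consecutive perpendicular crossings of the axis. Reflection closes it, giving a fixed point of P.

*Take v₀<0.* While v<0<U, we have w′>2γ²U and U′<0. The orbit cannot reach u=0 in this regime, since there w>π/2>√b(0). So it reaches v=0 or U=0, transversally. The first event happens first when v₀ is near 0. The second happens first when v₀ is near the zero-velocity curve. For some v₀ they coincide.

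*Take 0<v₀≤v\*, where z₀=(v\*,0).* Follow the orbit up to its first zero of v.

It has U>0 while u≤−.9. Indeed, initially A<3.07<√b(.9). By Lemma 4, A can first increase only from a state with w=0 and v≤v̄. After that, (2) keeps A below 1.5 in this range.

Call v₀ *early* if U<0 at the first zero, or if before any zero the orbit has u<−.2 and U<0. Call it *late* if it is not early, and either U>0 at the first zero or the orbit crosses the neck before any zero.

By (3), both conditions are open, except possibly at a tangent first zero, which has U>0. Such a zero cannot precede the neck, because tangent halves other than τ(π/2) end with w>0. Inside the neck it is weak. Nearby orbits then have ζ>.091≥ζ̃, so U=(ζ−ζ̃)/2>0 at any subsequent zero in the neck. Thus both conditions are open.

The value v\* is late: by (7), its visit has ζ>.018≥ζ̃ up to u=.13, and U>0 afterwards.

Small values of v₀ are early. By Lemmas 1(b) and 3, the limiting orbit v₀=0 enters the neck with v>0, w>.09 and ζ<−.162. It therefore returns. Initially p>.579, and |p′|≤4.15. So any zero in the neck occurs after time .579/4.15+.365>.5. By then −ζ>.53 and |ζ̃|<.5, so U<0.

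Hence some v₀ is neither early nor late, and U=0 at its first zero.

These two orbits and their images under (x,y)↦(−x,−y) give four fixed points. They are distinguished by the side and direction of their outer crossings. Each has one inner crossing per period, so none is among the orbits of §5.

### Recoding

Cut each itinerary of §5 at its left outer crossings. The resulting *words* are either one odd symbol, or two even symbols with any number of odd symbols between them. A word's *length* is ℓ=½Σ(k+1), the number of P-steps it takes. The generating function of the words is

$$\frac{t^2}{1-t}+\frac{t^5}{(1-t)(1-t-t^2)}=\frac{t^2(1-t^2)}{1-t-t^2}.$$

So the numbers of words of lengths 6, 7, 8, 9, 10, … are the Fibonacci numbers 3, 5, 8, 13, 21, ….

Now cut each path in Arioli's graph before every occurrence of N₃. A finite piece has length ℓ≥6. There are 3, 5, 8, 10 such pieces for ℓ=6, 7, 8, 9, and at most 4(ℓ−5) in general.

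Subdivide infinite pieces, and pieces longer than 200, into pieces with lengths between 100 and 200. Such a piece is determined by its length, first vertex, number of N₅'s, branch after Ñ₃, and time spent in that branch's cycle. So there are at most 56(ℓ+1)² of length ℓ.

For every ℓ there are thus at least as many words as pieces. Fix a length-preserving injection from pieces to words.

Let X be the set of upward crossings of those orbits of §5 whose words decode to a path in the graph. Only finitely many words occur, so X is compact. Label each point of X by the corresponding vertex of the decoded path. The label is locally constant, so it divides X into fourteen disjoint compact sets. By §5, every path is realized.

A periodic path through N₃ can be cut periodically. Its words form a periodic itinerary that starts and ends on the left. The stretching theorem realizes it with the same P-period.

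The only other periodic paths are the four loops and K₁⇄K₂. Add the four fixed points to the sets labelled N₀, N₅, K₀, K₃. The constant itinerary k_j=3 gives an orbit of period two. It lies outside X, because words of length 2 were not used. Add its two points to the sets labelled K₁ and K₂. The fourteen sets remain compact and disjoint, and every periodic path is now realized with its own period. ∎

## References

[A] G. Arioli, *Periodic orbits, symbolic dynamics and topological entropy for the restricted 3-body problem*, Comm. Math. Phys. 231 (2002); arXiv:math/0201294.

[B] G. D. Birkhoff, *The restricted problem of three bodies*, Rend. Circ. Mat. Palermo 39 (1915).

[C] C. Conley, *Low energy transit orbits in the restricted three-body problem*, SIAM J. Appl. Math. 16 (1968).

[LaS] I. S. Labouriau and E. Sovrano, *Chaos in periodically forced reversible vector fields*, arXiv:1901.09009.

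[LS] L. Liu and P. A. S. Salomão, *Finite energy foliations and global dynamics in the restricted three-body problem*, arXiv:2506.17867. See also arXiv:2611.09034 for small mass ratios.

[PZ] D. Papini and F. Zanolin, *On the periodic boundary value problem and chaotic-like dynamics for nonlinear Hill's equations*, Adv. Nonlinear Stud. 4 (2004), 71–91.

[WZ] D. Wilczak and P. Zgliczyński, *Heteroclinic connections between periodic orbits in planar restricted circular three body problem: a computer assisted proof*, arXiv:math/0201278.
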